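\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tm}{\tilde m}
\newcommand{\tF}{\tilde F}

\title[Error bounds for spectral deconvolution]{A short proof of the error bounds for the spectral deconvolution of unitarily invariant matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tarrago's bounds of order $N^{-2}$ on the mean squared error of the subordination estimator for the spectrum of an $N\times N$ matrix observed through a unitarily invariant noise. One argument covers the additive and the multiplicative model, and it needs no Weingarten calculus. The bound is explicit, holds in every dimension, and has a smaller leading constant than the original one.
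\end{abstract}
\maketitle

\section{Introduction}

A large Hermitian matrix $B$ is often observed only after a noise $A$ has been added to it or has multiplied it. When the eigenbases of $A$ and $B$ differ by a Haar unitary, a natural goal is to estimate the spectral distribution $\mu_B$ from the spectrum of the observed matrix $H$. This is a matrix analogue of classical deconvolution \cite{Fan}.

In large dimension, $\mu_H$ is close to a free convolution of $\mu_A$ and $\mu_B$ \cite{Voi}, and free convolutions are described by subordination equations \cite{Bia,BB}. Arizmendi, Tarrago and Vargas \cite{ATV} solved these equations backwards on a half-plane. This gives an estimator of the convolution of $\mu_B$ with a Cauchy distribution. Tarrago \cite[Theorems 2.8 and 2.9]{Tar} then proved that its mean squared error is of order $N^{-2}$. His constants are explicit and involve only moments of order at most six and, for the product, the norm of $A$. Results for semicircular and Marchenko--Pastur noises can be found in \cite{Mal} and \cite{CGKV,Dei}. The additive case is also the subject of \cite{Tar2}, which we have not been able to consult; all comparisons below are with \cite{Tar}.

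The proof in \cite{Tar} uses the matricial subordination functions $\omega_A,\omega_B$ of Pastur and Vasilchuk \cite{PV,Vas}, following Kargin \cite{Kar}. Much of its length goes into keeping $\omega_A$ and $\omega_B$ away from the real axis. This is done by inverting the averaged resolvent and expanding the inverse, in three separate computations which draw on Weingarten calculus and on a series of variance bounds. For the product the outcome holds only on a bounded interval, so that a truncation is also needed.

Our main observation is that the averaged resolvent need not be inverted. Each of its diagonal entries has a subordination point of its own, whose imaginary part is automatically large; for the sum, this is \cite[Lemma 2.1]{Kar}. The Pastur--Vasilchuk identity says that $\omega_A$ is close to these points on average. It is therefore close to one of them, which is all we need. A single $\ell^1$ estimate thus gives both the lower bound on $\Im\omega_A$ and the subordination relation, for both matrices, in both models and on a whole half-plane. We also construct the estimator by the argument principle instead of a step-by-step continuation. Finally, the estimator evaluates Stieltjes transforms at random points, where the variance bounds for a fixed point used in \cite{Tar} do not directly apply. Cauchy's formula settles this.

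We keep from \cite{Tar} the definition of $\omega_A,\omega_B$ for the product and its reduction to a sum, the use of the Poincar\'e and H\"older inequalities, and the scheme of the stability argument.

Section \ref{sec:statement} describes the model and states the bound. Section \ref{sec:background} introduces the matricial subordination functions, Section \ref{sec:bounds} contains the main estimate, and Section \ref{sec:stability} concludes. The construction of the estimator, two variance bounds, and a comparison of our constants with those of \cite{Tar} are given in Appendices \ref{app:existence}, \ref{app:variance} and \ref{app:constants}.

\section{Description of the model and statement of the results}\label{sec:statement}

\subsection{Notations}
Let $\CC_\eta=\{\Im z>\eta\}$ and $\CC^+=\CC_0$. For a probability measure $\mu$ on $\RR$, let $\mu(k)$ be its $k$-th moment and $\sigma_\mu^2$ its variance, and set
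$$m_\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad F_\mu=-1/m_\mu .$$
The index $X$ stands for the spectral distribution $\mu_X$ of a matrix $X$, and the index $1$ for the measure $\mu_1$ below. We write $\tr$ for the normalized trace.

The expectation over the Haar unitary $U$ alone is denoted by $\E_U$ or by a bar, and $\sd(x)^2=\E_U|x-\bar x|^2$. The norms $\|X\|_p=(\E_U\tr|X|^p)^{1/p}$ and the operator norm $\|X\|_\infty$ satisfy H\"older's inequality.

\subsection{Unitarily invariant model}
The signal $B$ is a fixed Hermitian matrix of size $N$, the noise $A$ is a random Hermitian matrix, and $U$ is a Haar unitary independent of $A$. We observe the spectrum of $H$, in one of two cases:
$$\begin{array}{llll}
\text{additive:}& H=A+UBU^*, & e=0, & x\circ y=x+y,\\[2pt]
\text{multiplicative:}& H=A^{1/2}UBU^*A^{1/2}\text{ with }A,B\geq0,\quad & e=1,\quad & x\circ y=xy.
\end{array}$$
As in \cite{Tar}, we normalize $\tr A=\tr B=e$. Set $a_k=\tr A^k$, $b_k=\tr B^k$ and $h_k=\E_U\tr H^k$. The following assumption is part of \cite[Condition 2.1]{Tar}.

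\begin{condition}\label{cond}
We are given a constant $C_A>0$ and a probability measure $\mu_1$ with mean $e$ and finite third moment, supported on $\RR_+$ if $e=1$, such that for every bounded $C^1$ function $f$,
$$\E\Big|\int f\,d\mu_A-\int f\,d\mu_1\Big|^2\leq\frac{C_A^2}{N^2}\,\E\int|f'|^2d\mu_A .$$
\end{condition}

A tilde refers to the measure $\tilde\mu(dt)=t^e\mu(dt)$, which is a probability measure when $\mu(1)=e$. Thus $\tm_\mu(z)=e+z^em_\mu(z)$, $\tF_\mu=-1/\tm_\mu$, and $\tilde\sigma_\mu^2$ is the variance of $\tilde\mu$. Tildes can be ignored in the additive case. We abbreviate $\sigma=\tilde\sigma_1$.

\subsection{Deconvolution procedure}
Fix two numbers $\eta\geq v>2\sigma$ and put $y=(v+\sqrt{v^2-4\sigma^2})/2$. The subordination equations of \cite{ATV,Tar} are, in both cases,
\begin{equation}\label{system}
\tm_1(\omega_1)=\tm_H(\omega_3),\qquad \omega_1\circ z=\omega_3\circ\big(e+\tF_1(\omega_1)\big).
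\end{equation}

\begin{definition}
We call $H$ admissible if \eqref{system} has a solution $\omega_1(z),\omega_3(z)$, analytic on $\CC_\eta$ and continuous on its closure, with $\Im\omega_1\geq y$ and $\Im\omega_3\geq v$. The Cauchy estimator is then
$$\widehat{\mathcal C_B}(t)=\frac1\pi\Im\,\widehat m(t+i\eta),\qquad \widehat m(z)=\frac{\tm_H(\omega_3(z))-e}{z^e}.$$
\end{definition}

It estimates $\mathcal C_B(t)=\frac1\pi\Im m_B(t+i\eta)$, the density of the convolution of $\mu_B$ with the Cauchy distribution of parameter $\eta$. The next statement is proved in Appendix \ref{app:existence}.

\begin{proposition}\label{existence}
Suppose that $\tr H=e$ and
$$\eta\geq\eta_H(v):=v+\frac{\sigma^2}{y}+\frac ey\Big(|\sigma_H^2-\sigma_1^2|+\frac{\sigma^2}{y}+\frac{\tilde\sigma_H^2}{v}\Big)\Big(\sigma_1^2+\frac{\sigma^2}{y}\Big).$$
Then $H$ is admissible, and $\omega_1,\omega_3$ are unique.
\end{proposition}

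\subsubsection*{Additive case}
Take $\eta=2\sqrt2\sigma_1$ and $v=3\eta/4$. Then $y=\eta/2$ and $\eta_H(v)=\eta$. So every $H$ is admissible, and $\widehat{\mathcal C_B}$ is the additive estimator of \cite{Tar}.

\subsubsection*{Multiplicative case}
Here $\eta_H(\xi\sigma)=\sigma g(\xi)$, where $g$ is the function of \cite{Tar}.\footnote{We use the value of $g$ produced by the proof of \cite[Lemma A.2]{Tar}. The formula printed there divides the term $|\sigma_M^2-\sigma_1^2|$ by one more factor $k(\xi)$ than that proof yields. Theorem \ref{main} does not involve $g$.} The multiplicative estimator of \cite{Tar} corresponds to $\eta=\kappa\sigma$ and $v=g^{-1}(\kappa)\sigma$. Since $g$ depends on the moments of $H$, the hypothesis $\kappa>g(\xi_0)$ made there is a condition on the observation. We therefore keep $\eta$ and $v$ deterministic and work on any event where $H$ is admissible.

The normalization $\tr H=1$, also assumed in \cite{Tar}, is removed by scaling. Indeed, $(\omega_1,\omega_3,z)$ solves \eqref{system} for $H/c$ if and only if $(\omega_1,c\omega_3,cz)$ solves it for $H$. Hence $H$ is admissible as soon as $\eta\geq c\,\eta_{H/c}(v/\min(c,1))$, where $c=\tr H$.

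\subsection{Concentration bounds}
Set $v'=9v/10$, $\theta=\sigma^2/(yv')<1$, and
\begin{gather*}
L=\frac1{1-\theta}\Big(1+\frac{\tr|B|^{1+e}}{\eta}\Big)\Big(1+\frac{\tilde\sigma_B^2}{\eta v'}\Big),\qquad
c_2=L\Big(1+\frac{\tilde\mu_1(1)}{v'}+\frac{\sigma^2}{v'^2}\Big),\\
\lambda=1+\frac{h_6^{1/6}}v,\qquad \lambda_*=1+\frac{h_{1+e}}v+\frac{h_{2+e}}{v^2}.
\end{gather*}
The other constants depend on the model. Let $\beta=\sqrt{a_2}+\sqrt{b_2}$, $\chi=\sigma_1^2/v'+\sigma^2/v'^2$ and $B_0=U(B-1)U^*$.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
&\text{additive}&\text{multiplicative}\\ \hline
c_3&1+\frac{\sigma^2}{yv}+L\theta\big(1+\frac{\beta^2}{v^2}\big)&1+L\big(\theta+\chi+\frac{\sigma_1^2(1+\chi)}{yv'}\big)\\
\Delta_0&a_2&\|A\|_2\,\|A^{1/2}B_0^2A^{1/2}\|_2\\
\Delta_1&a_4+a_2b_2&\|A\|_\infty\|B_0A^{1/2}H\|_2^2\\
\ell&\max(\|A\|_6,\|B\|_6)&\|A\|_\infty\|B\|_6\\
R&4\lambda_*^2\lambda^2\ell^3/v^3&4\lambda_*^2\lambda^4\ell^3/v\\
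\Lambda&1+\beta/v&1/v
\end{array}$$
Finally, let $\Delta=\Delta_0+\Delta_1/v^2$ and $c_1=3\Lambda R\max(c_2,10)$. By H\"older's inequality, the dependence on $A$ and $B$ is controlled by $a_6$, $b_6$ and, if $e=1$, by $\|A\|_\infty$. In the theorem, a constant depending on $A$ stands for an almost sure upper bound; for the moments of $A$, such bounds are assumed in \cite[Condition 2.1]{Tar}.

\begin{theorem}[Additive and multiplicative cases]\label{main}
Assume Condition \ref{cond}, and let $\mathcal E$ be an event on which $H$ is admissible. For every $N\geq1$,
$$\E\Big[\mathbf 1_{\mathcal E}\,\|\widehat{\mathcal C_B}-\mathcal C_B\|_{L^2}^2\Big]\leq\frac1{2\pi\eta N^2}\left(\frac{c_2C_A}{v'}\sqrt{1+\frac{2a_2}{v'^2}}+\frac{c_3\sqrt{6\Delta}}v+\frac{c_1}N\right)^2 .$$
In the additive case with $\eta=2\sqrt2\sigma_1$ and $v=3\eta/4$, one can take for $\mathcal E$ the whole probability space.
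\end{theorem}

This bound has the same form and depends on the same data as those of \cite{Tar}, and it needs no lower bound on $N$. We check in Appendix \ref{app:constants} that its leading constant is smaller in both cases, and that it implies the inequalities of \cite{Tar} once $N\geq30v\Lambda R/C_A$. The second-order constant $c_1$ has not been optimized and can exceed its counterpart in \cite{Tar}, so we claim no numerical comparison for smaller $N$.

\section{Analytic transforms and matrix subordination}\label{sec:background}

\subsection{Analytic transforms of probability distributions}
If $\mu$ has finite variance, there is a probability measure $\rho$ such that
\begin{equation}\label{nevanlinna}
F_\mu(z)=z-\mu(1)+\sigma_\mu^2\,m_\rho(z),\qquad z\in\CC^+,
\end{equation}
see \cite{Maa} or \cite[Lemma 3.20]{MS}. Together with $zm_\mu(z)=-1+\int\frac t{t-z}d\mu(t)$, this gives
\begin{equation}\label{sizes}
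\Im F_\mu(z)\geq\Im z,\qquad\Big|\frac{F_\mu(z)}z\Big|\leq1+\frac{|\mu(1)|}{\Im z}+\frac{\sigma_\mu^2}{(\Im z)^2},\qquad|zm_\mu(z)|\leq1+\frac{\int|t|\,d\mu}{\Im z}.
\end{equation}
With $\tau_\mu(z,z')=\sigma_\mu^2\int\frac{d\rho(t)}{(t-z)(t-z')}$, it also gives
\begin{equation}\label{difference}
F_\mu(z)-F_\mu(z')=(1+\tau_\mu(z,z'))(z-z'),\qquad|\tau_\mu(z,z')|\leq\frac{\sigma_\mu^2}{\Im z\,\Im z'}.
\end{equation}

\subsection{Matrix subordination}
Until Section \ref{sec:L2} we condition on $A$. By invariance of the Haar measure, we may take $A$ and $B$ diagonal. Let $H_A=H$, and let $H_B$ be obtained from $H$ by exchanging $A$ with $B$ and $U$ with $U^*$. These two matrices have the same spectrum. For $X\in\{A,B\}$ and $w\in\CC^+$, set
$$G_X=(H_X-w)^{-1},\qquad Q_X=H_X^eG_X=e+w^eG_X,$$
$$m=\tr G_X=m_H(w),\qquad s=\tr Q_X=\tm_H(w),\qquad f_X=\tr(XG_X).$$
Define $(\phi_X,\psi_X)=(f_X-1,m)$ in the additive case, and
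$$(\phi_A,\psi_A)=(wf_A,s),\qquad(\phi_B,\psi_B)=(wm,f_A)$$
in the multiplicative case.

The function $\bar s$ is the Stieltjes transform of a probability measure with moments $h_{k+e}$. If $e=1$, then $\bar f_A$ is that of a probability measure on $\RR_+$ with moments $\E_U\tr(AH^k)\leq h_{k+1}$. This inequality follows from H\"older's, since $A=\E_UH$ implies $\|A\|_p\leq\|H\|_p$. By \eqref{sizes},
\begin{equation}\label{lower}
|\bar\psi_X\,\bar s|^{-1}\leq\lambda_*^2|w|^2\qquad\text{for }\Im w\geq v .
\end{equation}
The matricial subordination functions are $\omega_X=\bar\phi_X/\bar\psi_X$. Since $f_A+f_B=1+wm$ if $e=0$, and $s=1+wm$ if $e=1$, they satisfy
\begin{equation}\label{relation}
\omega_A\circ\omega_B=w\circ(e-1/\bar s).
\end{equation}

\begin{lemma}[\cite{PV,Vas}]\label{ward}
For $X\in\{A,B\}$, we have $\E_U[\psi_X(XQ_X-X^e)]=\E_U[\phi_XQ_X]$.
\end{lemma}

\begin{proof}
Let $K=(X_0+Y)^{-1}$, where $X_0$ is fixed, $Y$ is a Haar conjugate of a fixed matrix, and the inverse always exists. Conjugating $Y$ by $\exp(tE)$ and differentiating at $t=0$ gives $\E_U[K[E,Y]K]=0$ for skew-Hermitian $E$, hence for all $E$ by linearity. Take the matrix unit $E=E_{ij}$, read the entry $(i,l)$ and sum over $i$. This yields
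\begin{equation}\label{SD}
\E_U[\tr(K)\,YK]=\E_U[\tr(YK)\,K].
\end{equation}
If $e=0$, take $X_0=X$ and $K=G_X$. Then $YK=1-XG_X$, and \eqref{SD} is the claim.

If $e=1$, then $XQ_X-X=wXG_X$, and by continuity we may assume $A$ invertible. For $X=A$, take $X_0=-wA^{-1}$ and $Y=UBU^*$. Then $K=A^{1/2}G_AA^{1/2}$, $\tr K=f_A$ and $\tr(YK)=s$. Multiply \eqref{SD} by $wA^{1/2}$ on the left and by $A^{-1/2}$ on the right.

For $X=B$, take $X_0=B$ and $Y=-wU^*A^{-1}U$. Then $K=U^*A^{1/2}G_AA^{1/2}U$, so that $\tr K=f_A$, $\tr(YK)=-wm$ and $B^{1/2}KB^{1/2}=Q_B$. Write $YK=1-BK$ and multiply \eqref{SD} by $B^{1/2}$ on each side.
\end{proof}

\section{Bounds on the subordination functions}\label{sec:bounds}

\begin{proposition}\label{subordination}
Suppose that $N^2\geq10R$ and $\Im w\geq v$. Then, for $X\in\{A,B\}$,
$$\Im\omega_X\geq v',\qquad\Big|\frac{\bar s}{\tm_X(\omega_X)}-1\Big|\leq\frac{5R}{4N^2}.$$
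\end{proposition}

\begin{proof}
Let $x_i$ and $q_i$ be the diagonal entries of $X$ and $\E_UQ_X$, so that $\bar s=\frac1N\sum_iq_i$. Set
$$D_i=(x_i-\omega_X)q_i-x_i^e,\qquad d=\frac1N\sum_i|D_i| .$$
We first show that
\begin{equation}\label{defect}
d\leq r|\bar s|,\qquad\text{where }r=vR/N^2\leq v/10 .
\end{equation}
By Lemma \ref{ward}, $\bar\psi_XD_i$ is the $i$-th diagonal entry of
$$\E_U[(\phi_X-\bar\phi_X)Q_X]-\E_U[(\psi_X-\bar\psi_X)XQ_X].$$
Choose a diagonal unitary $T$ with $T_{ii}D_i=|D_i|$; it does not depend on $U$. By the Cauchy--Schwarz inequality,
$$|\bar\psi_X|\,d\leq\sd(\phi_X)\sd(\tr TQ_X)+\sd(\psi_X)\sd(\tr TXQ_X).$$
Lemma \ref{variance} bounds these four standard deviations by $\frac{\sqrt2\,\ell\lambda}{N|w|}$ times the following numbers.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
&\phi_X&\tr TQ_X&\psi_X&\tr TXQ_X\\ \hline
e=0&\ell/v&1/v&1/v&\ell/v\\
e=1,\ X=A&\lambda\|A\|_\infty&\lambda&\lambda&\lambda\|A\|_\infty\\
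e=1,\ X=B&\lambda&\lambda&\lambda\|A\|_\infty/|w|&|w|\,\|B\|_6/v
\end{array}$$
If $e=0$, each of the two products equals $\ell/v^2$. If $e=1$, each is at most $\lambda^2\ell$, because $1\leq\|A\|_\infty\leq\ell$ and $1/v\leq\lambda$. With \eqref{lower}, this proves \eqref{defect}.

As a function of $w$, $q_i$ is the Stieltjes transform of a positive measure of mass $\E_U(H_X^e)_{ii}=x_i^e$. By \eqref{sizes}, either $q_i=x_i^e=0$, or $q_i=x_i^e/(x_i-\zeta_i)$ for a point $\zeta_i$ with $\Im\zeta_i\geq v$. In the second case $D_i=q_i(\zeta_i-\omega_X)$, so \eqref{defect} gives
$$\sum_{q_i\neq0}|q_i|\,|\zeta_i-\omega_X|\leq r\sum_i|q_i| .$$
Hence $|\zeta_i-\omega_X|\leq r$ for some $i$, and $\Im\omega_X\geq v-r\geq v'$. It follows that
$$|\bar s-\tm_X(\omega_X)|=\Big|\frac1N\sum_i\frac{D_i}{x_i-\omega_X}\Big|\leq\frac r{v'}|\bar s| ,$$
and therefore $|\bar s/\tm_X(\omega_X)-1|\leq r/(v'-r)\leq5r/(4v)$.
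\end{proof}

\section{Stability of the deconvolution}\label{sec:stability}

The two sources of randomness are measured by
$$\delta_A=\sup_{\Im\zeta\geq v'}|\zeta|\,|m_A(\zeta)-m_1(\zeta)|,\qquad\delta_H=\sup_{\Im\zeta\geq v}|\zeta|\,|m_H(\zeta)-\E_Um_H(\zeta)| .$$
Note that $\zeta(m_\mu-m_\nu)(\zeta)=\zeta^{1-e}(\tm_\mu-\tm_\nu)(\zeta)$ in both cases.

\subsection{Pointwise estimate}

\begin{proposition}\label{stability}
If $H$ is admissible and $\Im z\geq\eta$, then
$$|z|\,|\widehat m(z)-m_B(z)|\leq c_2\delta_A+c_3\delta_H+c_1/N^2 .$$
\end{proposition}

\begin{proof}
Put $u=\omega_1(z)$, $w=\omega_3(z)$, $s=\tm_H(w)=\tm_1(u)$ and $\Phi=-1/s$. We must bound $z^{1-e}(s-\tm_B(z))$. If $e=0$, then $z-w=F_1(u)-u$, so \eqref{nevanlinna} gives
\begin{equation}\label{zw}
|z/w|\leq1+\sigma^2/(yv)\leq2 ;
\end{equation}
moreover $\tr H=0$ and $\tr H^2\leq\beta^2$. If $e=1$, then $|s|\leq1/y\leq2/v$. Using \eqref{sizes} if $e=0$, we get in both cases
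$$|z^{1-e}s|\leq2\Lambda,\qquad|z^{1-e}\tm_B(z)|\leq\Lambda,\qquad|\zeta^{1-e}\tm_A(\zeta)|\leq\tfrac{10}9\Lambda\quad\text{for }\Im\zeta\geq v'.$$
If $N^2<10R$, then $3\Lambda\leq c_1/N^2$ and we are done.

Suppose that $N^2\geq10R$. The functions $\bar s,\omega_A,\omega_B$ do not depend on $U$, and Proposition \ref{subordination} holds at every point of imaginary part at least $v$. We evaluate them at $w$, and write $u'=\omega_A(w)$, $z'=\omega_B(w)$ and $\Phi'=-1/\bar s$. Let $\tau=\tau_{\tilde\mu_1}(u,u')$ and $\tau_B=\tau_{\tilde\mu_B}(z,z')$. Then $|\tau|\leq\theta$ and $|\tau_B|\leq\tilde\sigma_B^2/(\eta v')$.

Subtracting \eqref{system} from \eqref{relation} gives $u'^e(z'-z)=w^e(\Phi'-\Phi)+z^e(u-u')$. Since $(1+\tau)(u-u')=\Phi-\tF_1(u')$, this becomes
$$(1+\tau)u'^e(z'-z)=\big((1+\tau)w^e-z^e\big)(\Phi'-\Phi)+z^e\big(\Phi'-\tF_1(u')\big).$$
We insert this in
$$\bar s-\tm_B(z)=\tm_B(z)\,\bar s\,\big[\Phi'-\tF_B(z')+(1+\tau_B)(z'-z)\big],$$
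and use $\bar s(\Phi'-\Phi)=\Phi(s-\bar s)$ and $\bar s(\Phi'-\tF_1(u'))=\tF_1(u')(\tm_1(u')-\bar s)$. The result is
\begin{multline*}
z^{1-e}(s-\tm_B(z))=z^{1-e}(s-\bar s)+z^{1-e}\tm_B(z)\Big(\frac{\bar s}{\tm_B(z')}-1\Big)\\
+z\tm_B(z)\frac{1+\tau_B}{1+\tau}\Big[j\,w^{1-e}(s-\bar s)+\frac{\tF_1(u')}{u'}\,u'^{1-e}\big(\tm_1(u')-\bar s\big)\Big],
\end{multline*}
where $j=\tau\Phi/w$ if $e=0$, and $j=\Phi\big((1+\tau)w/z-1\big)/u'$ if $e=1$.

By \eqref{sizes}, the factor in front of the square bracket has modulus at most $L$, and $L|\tF_1(u')/u'|\leq c_2$. Moreover $|w^{1-e}(s-\bar s)|\leq\delta_H$, and Proposition \ref{subordination} gives
$$|u'^{1-e}(\tm_1(u')-\bar s)|\leq\delta_A+\tfrac{10}9\Lambda\cdot\tfrac{5R}{4N^2}.$$
Therefore
$$|z^{1-e}(s-\tm_B(z))|\leq c_2\delta_A+\big(|z/w|^{1-e}+L|j|\big)\delta_H+\big(1+\tfrac{10}9c_2\big)\frac{5\Lambda R}{4N^2}.$$
The last term is at most $c_1/N^2$ because $c_2\geq1$. It remains to see that the coefficient of $\delta_H$ is at most $c_3$. If $e=0$, this follows from \eqref{zw} and from $|\Phi/w|=|F_H(w)/w|\leq1+\beta^2/v^2$.

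If $e=1$, let $\alpha(\zeta)=\zeta-F_1(\zeta)$. Then $\alpha(\zeta)(1+\tF_1(\zeta))=\zeta$, so that $w/z=\alpha(u)$. Let $\tau_0=\tau_{\mu_1}(u,u')$. The two product rules for the divided difference of this identity between $u$ and $u'$ read
$$1=\alpha(u)(1+\tau)-\tau_0(1+\tF_1(u'))=\alpha(u')(1+\tau)-\tau_0(1+\Phi).$$
With $p=1/\alpha(u')=(1+\tF_1(u'))/u'$, they give successively
$$j=\Phi\tau_0p=\tau+(1-p)-\tau_0p .$$
Now $|\tau|\leq\theta$, $|\tau_0|\leq\sigma_1^2/(yv')$, and $|1-p|\leq\chi$ by \eqref{nevanlinna}, since $\tilde\mu_1(1)=1+\sigma_1^2$. Hence $1+L|j|\leq c_3$.
\end{proof}

\subsection{$L^2$-estimates}\label{sec:L2}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r>0$, and let $f$ be analytic on $\CC^+$ with $f(\zeta)=O(1/|\zeta|)$ for $\Im\zeta\geq r/2$. Cauchy's formula on the line $\RR+ir/2$ and the Cauchy--Schwarz inequality give
$$\sup_{\Im\zeta\geq r}|f(\zeta)|^2\leq\frac1{2\pi r}\int_\RR|f(t+ir/2)|^2dt .$$
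This applies to $f(\zeta)=\zeta(m_\mu-m_\nu)(\zeta)=\int\frac x{x-\zeta}\,d(\mu-\nu)(x)$ whenever $\mu$ and $\nu$ have second moments. With $r=v$, Lemma \ref{integrated} yields
$$\E\,\delta_H^2\leq\frac{6\Delta}{v^2N^2}.$$
With $r=v'$, apply Condition \ref{cond} to $x\mapsto\zeta/(x-\zeta)$ for each $\zeta=t+iv'/2$. Since $\int_\RR|\zeta|^2|x-\zeta|^{-4}dt=2\pi/v'+4\pi x^2/v'^3$, we get
$$\E\,\delta_A^2\leq\frac{C_A^2}{v'^2N^2}\Big(1+\frac{2a_2}{v'^2}\Big).$$

On $\mathcal E$, the function $f=\widehat m-m_B$ is $O(1/|z|)$ for $\Im z\geq\eta$, by Proposition \ref{stability}. Cauchy's theorem gives $\int f(t+i\eta)^2dt=0$, so the real and imaginary parts of $f$ have the same $L^2$ norm on this line. Using $\int|t+i\eta|^{-2}dt=\pi/\eta$, we obtain
$$\|\widehat{\mathcal C_B}-\mathcal C_B\|_{L^2}^2=\frac1{2\pi^2}\int_\RR|f(t+i\eta)|^2dt\leq\frac1{2\pi\eta}\Big(c_2\delta_A+c_3\delta_H+\frac{c_1}{N^2}\Big)^2 .$$
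The theorem follows from Minkowski's inequality.
\end{proof}

\appendix

\section{Existence of the subordination functions}\label{app:existence}

We use Maassen's lemma \cite[Lemma 2.4]{Maa}: if $\mu$ has variance $\sigma^2$, the restriction of $F_\mu$ to $\CC_\sigma$ takes each value of $\CC_{2\sigma}$ exactly once, and so has an analytic inverse on $\CC_{2\sigma}$.

\begin{proof}[Proof of Proposition \ref{existence}]
For $w\in\CC_{2\sigma}$, let $u=u(w)$ be the point of $\CC_\sigma$ with $\tF_1(u)=\tF_H(w)$. Define $Z(w)$ by $u\circ Z(w)=w\circ(e+\tF_1(u))$. If $\Im w\geq v$, then $\Im u+\sigma^2/\Im u\geq v$ by \eqref{nevanlinna}, so $\Im u\geq y$. Solving \eqref{system} with the required lower bounds thus amounts to solving $Z(w)=z$ with $\Im w\geq v$.

By \eqref{nevanlinna}, there are probability measures $\rho,\rho'$ such that
$$Z(w)-w=\Big(1+\frac{w-u}u\Big)^e\big(\sigma^2m_\rho(u)-e\sigma_1^2\big),$$
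and, if $e=1$,
$$w-u=\sigma_H^2-\sigma_1^2+\sigma^2m_\rho(u)-\tilde\sigma_H^2m_{\rho'}(w).$$
Hence $Z(w)-w$ is bounded for $\Im w\geq v$, and $\Im Z\leq\eta_H(v)\leq\eta$ on the line $\Im w=v$.

Let $z\in\CC_\eta$. The functions $(1-t)w+tZ(w)-z$, for $0\leq t\leq1$, vanish neither on this line nor for large $|w|$ in $\CC_v$. By the argument principle, $Z(w)-z$ has, like $w-z$, exactly one zero $\omega_3(z)$ in $\CC_v$. This zero is simple, hence analytic in $z$. At a boundary point $z_0$ of $\CC_\eta$, the cluster set of $\omega_3$ is a compact connected subset of the discrete set $Z^{-1}(z_0)$. So $\omega_3$ extends continuously, and we set $\omega_1=u(\omega_3)$.
\end{proof}

\section{Analysis on the unitary group}\label{app:variance}

Equip $U(N)$ with the metric given by the unnormalized Hilbert--Schmidt norm. On the representation of highest weight $n_1\geq\dots\geq n_N$, minus the Laplacian acts by $\sum_in_i^2+\sum_{i<j}(n_i-n_j)$, see \cite[Chapter 12]{Far}. A smooth function $f$ which is invariant under scalar phases involves only weights with $\sum_in_i=0$. For such a nonzero weight, the eigenvalue is at least $2+2(N-1)=2N$. Hence $f$ satisfies the Poincar\'e inequality $\sd(f)^2\leq\E_U|\nabla f|^2/(2N)$.

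Fix $X\in\{A,B\}$, and write $G=G_X$ and $P=X^{e/2}$. Let $Y=UBU^*$ if $X=A$, and $Y=U^*AU$ if $X=B$. For a fixed matrix $T$, the derivative of $\tr(TG)$ when $Y$ is conjugated by $\exp(tE)$ is $-\tr(E[Y,PGTGP])$. Summing over an orthonormal basis of skew-Hermitian matrices, we get
\begin{equation}\label{poincare}
\sd(\tr TG)\leq\frac1{\sqrt2\,N}\big\|[Y,PGTGP]\big\|_2 .
\end{equation}

\begin{lemma}\label{variance}
For $\Im w\geq v$ and every fixed matrix $T$,
$$\sd(\tr TG_X)\leq\frac{\sqrt2\,\ell\lambda}{N|w|}\min\Big(\frac{\|T\|_6}v,\frac{\lambda\|T\|_\infty}{|w|}\Big).$$
\end{lemma}

\begin{proof}
By H\"older's inequality, the norm in \eqref{poincare} is at most $2\ell\|GTG\|_3$; when $P=B^{1/2}$, use $\|P\|_{12}^2=\|B\|_6$. Next, $\|GTG\|_3$ is bounded by $\|G\|_6\|T\|_6\|G\|_\infty$ and by $\|G\|_6^2\|T\|_\infty$. Finally $\|G\|_\infty\leq1/v$, and $wG=H_XG-1$ gives $\|G\|_6\leq\lambda/|w|$.
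\end{proof}

\begin{lemma}\label{integrated}
With $w=t+iv/2$, we have $\int_\RR\sd(wm_H(w))^2dt\leq12\pi\Delta/(vN^2)$.
\end{lemma}

\begin{proof}
Take $X=B$ if $e=0$ and $X=A$ if $e=1$. Apply \eqref{poincare} with $T=w$, and replace $Y$ by $Y_0=Y-e$, which does not change the commutator. We have $wG^2=H_XG^2-G$, and for real $x$,
$$\int_\RR\frac{dt}{|x-w|^2}=\frac{2\pi}v,\qquad\int_\RR\frac{dt}{|x-w|^4}=\frac{4\pi}{v^3}.$$
We claim that
$$\int_\RR\|Y_0PGP\|_2^2\,dt\leq\frac{2\pi\Delta_0}v,\qquad\int_\RR\|Y_0PH_XG^2P\|_2^2\,dt\leq\frac{4\pi\Delta_1}{v^3}.$$
The second bound holds because $\Delta_1=\|P\|_\infty^2\|Y_0PH_X\|_2^2$ in both cases. The first is immediate if $e=0$. If $e=1$, put $W=PY_0^2P$ and work in an eigenbasis of $H$. Then
$$\tr|Y_0PGP|^2=\tr(G^*WGA)\leq\frac1N\sum_{i,j}|G_{ii}G_{jj}|\,|W_{ij}A_{ji}| .$$
Since $\int|G_{ii}G_{jj}|\,dt\leq2\pi/v$, the integral of the expectation is at most $\frac{2\pi}v\|W\|_2\|A\|_2$, as claimed.

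The same bounds hold with $G^*$ in place of $G$, which covers the other half of the commutator. By Minkowski's inequality, the integral of the statement is at most
$$\frac{4\pi}{vN^2}\Big(\sqrt{\Delta_0}+\frac{\sqrt{2\Delta_1}}v\Big)^2\leq\frac{12\pi\Delta}{vN^2}.$$
\end{proof}

\section{Comparison of the constants}\label{app:constants}

This appendix is not used in the proof. Put $v''=2v/3$, and let $L''\geq L$ be the constant $L$ with $v''$ in place of $v'$, also in $\theta$. Once the terms containing $C_1$ and $C_4$ are dropped, the bounds of \cite[Theorems 2.8 and 2.9]{Tar} both take the form
\begin{equation}\label{old}
\frac1{\pi\eta N^2}\left(\frac{C_2C_A}{v''}\Big(1+\frac{\sqrt{a_2}}{v''}\Big)+\frac{C_3\sqrt{8\Delta}}v\right)^2,
\end{equation}
where \cite{Tar} replaces $\sqrt{a_2}$ and, if $e=1$, $\Delta_0$ by upper bounds. The constant $C_2$ is at least $c_2$ computed with $v''$, so $c_2\leq C_2$. We check that $c_3\leq1.6\,C_3$.

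In the additive case,
$$C_3\geq1+\frac{\sigma^2}{yv}+L''\frac{\sigma^2}{yv''}\Big(1+\frac{\sigma_H^2}{v^2}\Big),$$
where we read the random quantity $\sigma_H^2$ as its mean $a_2+b_2$. Since $\beta^2\leq2(a_2+b_2)$ and $v''/v'=20/27$, we get $c_3\leq\frac{40}{27}C_3$.

In the multiplicative case,
$$C_3=1+\frac{L''}{v''}\Big(\sigma_1^2+\frac{\sigma_1^2}y+\frac{\sigma^2}y\Big).$$
The hypothesis $\kappa>g(\xi_0)$ of \cite{Tar} forces $\sigma_1^2/y+\sigma^2/y^2\leq1/2$, by the definition of $\xi_0$. As $v'\geq0.9\,y$, this gives $\chi\leq0.62$, and
$$\theta+\chi+\frac{\sigma_1^2(1+\chi)}{yv'}\leq\frac1v\Big(1.12\,\sigma_1^2+1.8\,\frac{\sigma_1^2}y+2.35\,\frac{\sigma^2}y\Big).$$
Since $2.4/v=1.6/v''$, we get $c_3\leq1.6\,C_3$.

Now move the factor $1/2$ of Theorem \ref{main} inside the square. The term containing $\Delta$ is then smaller than in \eqref{old}, because $1.6\sqrt3<\sqrt8$. The term containing $C_A$ is smaller by at least $c_2C_A/(\sqrt2\,v)$. As $c_1\leq30\,c_2\Lambda R$, this gain absorbs $c_1/(\sqrt2\,N)$ when $N\geq30v\Lambda R/C_A$. For such $N$, the bound of Theorem \ref{main} is at most \eqref{old}.

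\end{document}
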